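\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lk}{lk}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Alternatingly increasing $h^\ast$-vectors of IDP polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schepers and Van Langenhoven asked whether every lattice polytope with the integer decomposition property and an interior lattice point has an alternatingly increasing $h^\ast$-vector. We show that the answer is negative in every dimension $d\geq 7$. The counterexamples are built from dilated standard simplices, and infinitely many of them are smooth and have a regular unimodular flag triangulation. We also prove a sharp positive result. If $a$ is a prime and some interior lattice point has lattice distance at most $a$ from all facets, then $h^\ast_i\leq h^\ast_{d-i}$ for $i\leq d/a$. For $a=2$ the $h^\ast$-vector is therefore alternatingly increasing, which extends the unimodality theorem of Adiprasito, Papadakis and Petrotou from distance one to distance two. Finally, a second dilation shows that Gal's conjecture implies its analogue for Gorenstein polytopes.
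\end{abstract}

\maketitle

\section{Introduction}
Much work in Ehrhart theory has been guided by the expectation that lattice polytopes with the integer decomposition property (IDP) have unimodal $h^\ast$-vectors (see \cite{Braun,FH}). For reflexive IDP polytopes this was conjectured by Ohsugi and Hibi and proved by Adiprasito, Papadakis and Petrotou \cite{APP}, following an announcement with Steinmeyer. Hibi and Miyashita \cite{HM} extended the result to IDP polytopes with nearly Gorenstein Ehrhart ring. In general the expectation is false, as Ferroni \cite{Ferroni} has recently shown. His counterexamples are Cayley sums, so they have no interior lattice points.

For $d$-polytopes with interior lattice points, a stronger property has been proposed. The vector $(h^\ast_0,\ldots,h^\ast_d)$ is \emph{alternatingly increasing} if
\begin{equation}\label{eq:chain}
h^\ast_0\leq h^\ast_d\leq h^\ast_1\leq h^\ast_{d-1}\leq\cdots\leq h^\ast_{\lfloor (d+1)/2\rfloor}.
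\end{equation}
In 2013, Schepers and Van Langenhoven \cite{SvL} asked whether \eqref{eq:chain} holds for every IDP polytope with an interior lattice point (see also \cite{Jochemko}). They verified it for parallelepipeds. It was later established for zonotopes \cite{BJM,BS}, for large dilations of arbitrary lattice polytopes \cite{Higashitani,Jochemko}, and for IDP polytopes whose canonical module is generated in degree one \cite[Section 2]{APP}. Moreover, every second inequality in \eqref{eq:chain} holds for all IDP polytopes \cite[Corollary 2.2]{APP}. To our knowledge the question has remained open. Our first result answers it.

\begin{thmx}\label{thm:A}
For every $d\geq 7$ there is a $d$-dimensional IDP polytope with exactly one interior lattice point whose $h^\ast$-vector is not alternatingly increasing. If $d\neq 8$, it can be chosen to have a regular unimodular flag triangulation. If $d-1$ is composite, it can in addition be chosen to be smooth.
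\end{thmx}

The closest earlier examples we know are due to Hibi and Tsuchiya \cite{HT}. They found IDP polytopes with $h^\ast_i>h^\ast_{s-i}$ for some $i<s/2$, where $s$ is the degree of the $h^\ast$-polynomial. These are stable set polytopes of odd cycles, and as $0/1$-polytopes they have no interior lattice points.

Our approach has a parallel in the work of Juhnke-Kubitzke and K\"ohne \cite{JK} on Laplacian polytopes. They prove unimodality for a family of non-reflexive polytopes by showing that each member is the second dilation of its reflexive interior polytope, whose facets are joins of dilated standard simplices. We too compare a polytope with its interior lattice points by means of a dilation. A general polytope is not a dilation of a smaller one, so we dilate the interior lattice points of the cone over it instead. The factor that is needed is bounded by the distances of the facets from an interior lattice point. The polytopes in Theorem~\ref{thm:A} are obtained by stacking dilated standard simplices so that a single facet is far away. The next result shows that such a facet is unavoidable.

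\begin{thmx}\label{thm:B}
Let $a$ be a prime. Let $P$ be a $d$-dimensional IDP polytope with an interior lattice point at lattice distance at most $a$ from every facet.
\begin{itemize}
\item[(a)] We have $h^\ast_i(P)\leq h^\ast_{d-i}(P)$ for $0\leq i\leq d/a$.
\item[(b)] If $a=2$, then $h^\ast(P)$ is alternatingly increasing, and hence unimodal.
\item[(c)] If $a\geq 3$ and $d=ac+1$ for an integer $c\geq 2$, then there is such a polytope with $h^\ast_i>h^\ast_{d-i}$ for $i=\lfloor d/a\rfloor+1<d/2$.
\end{itemize}
\end{thmx}

Reflexive polytopes are the case where all distances equal one, and the even-dimensional Laplacian polytopes just mentioned have all distances equal to two. In the proof of (a), dilation by $a$ is realized as the Frobenius map in characteristic $a$. The technique of differentiating with respect to the coefficients of a generic system of parameters is due to Papadakis and Petrotou \cite{PP} and was applied to Ehrhart rings in \cite{APP}. Frobenius splittings are also used in \cite{HM}.

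Dilation by two has a further, purely combinatorial, consequence. Gal \cite{Gal} conjectured that flag simplicial spheres have nonnegative $\gamma$-polynomials. Ferroni and Higashitani \cite[Conjecture 3.28]{FH} conjectured the same for Gorenstein polytopes with a regular unimodular flag triangulation. We do not prove the second conjecture, but we reduce it to the first.

\begin{thmx}\label{thm:C}
Let $P$ be a Gorenstein polytope with a unimodular flag triangulation, and let $s=\deg h^\ast(P;t)$. Then $\gamma(P;t)$ is a sum of polynomials $t^j\gamma(\Delta;t)$, where $j\geq 0$ and $\Delta$ is a flag sphere of dimension $s-2j-1$. In particular, $\gamma(P;t)$ has nonnegative coefficients if $s\leq 5$, and for every $s$ if Gal's conjecture is true.
\end{thmx}

Section~\ref{sec:pre} fixes notation and states the known facts that we use. Section~\ref{sec:fibered} introduces polytopes fibered in dilated simplices and contains the proof of Theorem~\ref{thm:A}. In Section~\ref{sec:dilation} we define the interior index and prove a more general form of Theorem~\ref{thm:B}. Theorem~\ref{thm:C} is the subject of Section~\ref{sec:gamma}, and Section~\ref{sec:open} lists the questions that remain.

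\section{Preliminaries}\label{sec:pre}
This section collects what we need about lattice polytopes and their Ehrhart rings. General references are \cite{BH,HPPS}. We write $\N=\{0,1,2,\ldots\}$.

\subsection{Lattice polytopes and their cones}
Let $P\subseteq\R^d$ be a lattice $d$-polytope and let $C\subseteq\R^{d+1}$ be the cone spanned by $P\times\{1\}$. The \emph{degree} $\deg v$ of $v\in\R^{d+1}$ is its last coordinate. We set
\[
S=C\cap\Z^{d+1}\qquad\text{and}\qquad S^\circ=\operatorname{int}(C)\cap\Z^{d+1},
\]
and we write $S_k$ and $S^\circ_k$ for the elements of degree $k$. We identify $S_1$ with the set of lattice points of $P$, and $S^\circ_1$ with the set of interior ones. The \emph{$h^\ast$-polynomial} $h^\ast(P;t)=\sum_{i=0}^d h^\ast_it^i$ is defined by the first of the identities
\begin{equation}\label{eq:series}
\sum_{v\in S}t^{\deg v}=\frac{h^\ast(P;t)}{(1-t)^{d+1}},\qquad
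\sum_{v\in S^\circ}t^{\deg v}=\frac{t^{d+1}h^\ast(P;1/t)}{(1-t)^{d+1}}.
\end{equation}
The second one is Ehrhart--Macdonald reciprocity. The chain \eqref{eq:chain} consists of the two families of inequalities
\begin{align}
h^\ast_i&\leq h^\ast_{d-i} &&\text{for } 0\leq i\leq d/2,\label{eq:I}\\
h^\ast_{d+1-i}&\leq h^\ast_i &&\text{for } 1\leq i\leq (d+1)/2.\label{eq:II}
\end{align}
To keep track of \eqref{eq:I} we use the polynomial
\[
D(P;t)=t^dh^\ast(P;1/t)-h^\ast(P;t)=\sum_{i=0}^d\left(h^\ast_{d-i}-h^\ast_i\right)t^i.
\]

For a facet $F$ of $P$, let $\lambda_F$ be the primitive integral linear form that vanishes on $F\times\{1\}$ and is nonnegative on $C$. The \emph{lattice distance} of $p\in S_1$ from $F$ is $\lambda_F(p)$. The polytope $P$ is \emph{Gorenstein} if some $w\in S$ satisfies $\lambda_F(w)=1$ for all $F$. Then $S^\circ=w+S$, and $h^\ast(P;t)$ is palindromic of degree $d+1-\deg w$. If $\deg w=1$, then $P$ is \emph{reflexive} up to translation. We call $P$ \emph{smooth} if the primitive edge directions at each vertex form a lattice basis.

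The polytope $P$ is \emph{IDP} if every element of $S_k$ is a sum of $k$ elements of $S_1$, for all $k$. A lattice polytope that is a union of IDP polytopes is IDP. In particular this holds if it has a unimodular triangulation. A simplicial complex is \emph{flag} if all its minimal non-faces have two elements, and a triangulation is \emph{quadratic} if it is regular, unimodular and flag.

\begin{theorem}[{\cite[Theorem 2.8]{HPPS}}]\label{thm:chimney}
Let $Q$ be a lattice polytope with a quadratic triangulation and let $f$ be an integral affine function that is nonnegative on $Q$. Then $\{(y,z):y\in Q,\ 0\leq z\leq f(y)\}$ has a quadratic triangulation.
\end{theorem}

\subsection{Ehrhart rings}
Let $K$ be a field. The \emph{Ehrhart ring} $R=K[S]$ has the basis $\{x^v:v\in S\}$ and is graded by degree. Let $\omega\subseteq R$ be the ideal spanned by the $x^v$ with $v\in S^\circ$. By theorems of Hochster, Danilov and Stanley, $R$ is Cohen--Macaulay of dimension $d+1$ with graded canonical module $\omega$ \cite[Theorem 6.3.5]{BH}. We use this in the following standard form (see \cite[Sections 3.3 and 3.6]{BH} or \cite[Section 2]{APP}).

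\begin{theorem}\label{thm:duality}
Let $\theta_0,\ldots,\theta_d\in R_1$ be a system of parameters, let $(\theta)$ be the ideal it generates, and set $A=R/(\theta)$ and $W=\omega/(\theta)\omega$. Then $\dim_K W_{d+1}=1$, and the multiplication
\[
A_i\times W_{d+1-i}\longrightarrow W_{d+1}
\]
is a perfect pairing for all $i$. Moreover, $\dim_KA_i=\dim_KW_{d+1-i}=h^\ast_i$.
\end{theorem}

\section{Polytopes fibered in dilated simplices}\label{sec:fibered}
In this section we prove Theorem~\ref{thm:A}. After three general lemmas, we study a family of smooth polytopes and one further polytope of dimension eight.

\subsection{The construction}
\begin{defi}
Let $B\subseteq\R^n$ be a lattice $n$-polytope and let $m\geq1$. Let $g_0$ be an integral linear form such that $g=1+g_0$ is nonnegative on $B$. We set
\[
B[g,m]=\{(y,x)\in\R^n\times\R^m_{\geq0}~:~y\in B,\ x_1+\cdots+x_m=g(y)\}.
\]
\end{defi}

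The fiber over $y\in B$ is the standard $(m-1)$-simplex, dilated by $g(y)$. The polytope $B[g,m]$ has dimension $d=n+m-1$ and lies in the hyperplane on which the primitive linear form
\[
\deg(y,x)=x_1+\cdots+x_m-g_0(y)
\]
equals $1$. We may therefore take $C$ to be the cone that it spans in $\R^{n+m}$, with this degree function.

\begin{lem}\label{lem:IDP}
$B[g,m]$ is a lattice polytope. It is IDP if $B$ is IDP.
\end{lem}
\begin{proof}
Since $g$ is affine, $B[g,m]$ is the convex hull of the lattice points $(y,g(y)\mathbf e_j)$, where $y$ is a vertex of $B$ and $1\leq j\leq m$. Let $(y,x)\in S_k$. If $B$ is IDP, then $y=y_1+\cdots+y_k$ with lattice points $y_l\in B$. The coordinates of $x\in\N^m$ sum to $k+g_0(y)=g(y_1)+\cdots+g(y_k)$. Hence $x$ is a sum of $k$ vectors in $\N^m$ with coordinate sums $g(y_1),\ldots,g(y_k)$.
\end{proof}

When all facets but one have distance one from an interior lattice point, $D(P;t)$ depends only on the lattice points near the remaining facet.

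\begin{lem}\label{lem:far}
Suppose that the cone $C$ over a lattice $d$-polytope $P$ is defined by inequalities $\lambda_0\geq0,\ldots,\lambda_N\geq0$ with integral linear forms $\lambda_j$. Let $p\in S_1$ satisfy $\lambda_0(p)=a\geq1$ and $\lambda_j(p)=1$ for $j\geq1$, and set $G=\{v\in S^\circ:\lambda_0(v)<a\}$. Then
\[
t\,D(P;t)=(1-t)^{d+1}\sum_{v\in G}t^{\deg v}.
\]
If $G$ has no element of degree one, then $p$ is the only interior lattice point of $P$.
\end{lem}
\begin{proof}
A lattice point $v$ lies in $S^\circ$ if and only if $\lambda_j(v)\geq1$ for all $j\geq 0$. It lies in $p+S$ if and only if, in addition, $\lambda_0(v)\geq a$. Thus $S^\circ$ is the disjoint union of $p+S$ and $G$. This gives the second claim, and the first follows from \eqref{eq:series}.
\end{proof}

To raise the dimension we will use bipyramids.

\begin{lem}\label{lem:bipyramid}
Let $P\subseteq \R^d$ be a lattice $d$-polytope with a quadratic triangulation and a unique interior lattice point $p$. Then
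\[
P'=\conv\big((P\times\{0\})\cup\{(p,1),(p,-1)\}\big)
\]
has the same two properties, and $D(P';t)=(1+t)D(P;t)$.
\end{lem}
\begin{proof}
The suspension of a quadratic triangulation of $P$ is a unimodular flag triangulation of $P'$. It is regular, as one sees by lifting the two apexes sufficiently high. Interior lattice points of $P'$ have last coordinate zero, so $(p,0)$ is the only one. For an integer $j$ with $|j|\leq k$, the slice of $kP'$ at height $j$ is a lattice translate of $(k-|j|)P$. Hence the Ehrhart series is multiplied by $(1+t)/(1-t)$. This gives $h^\ast(P';t)=(1+t)h^\ast(P;t)$ and the formula for $D(P';t)$.
\end{proof}

\subsection{A smooth family}
For integers $a\geq2$ and $c\geq 1$, we put $d=ac+1$ and
\[
P_{a,c}=\{(r,x)\in\R\times\R^d_{\geq0}~:~0\leq r\leq a+1,\ x_1+\cdots+x_d=1+cr\}.
\]
This is $B[g,d]$ for the segment $B=[0,a+1]$ and $g(r)=1+cr$.

\begin{prop}\label{prop:family}
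The polytope $P_{a,c}$ has the following properties.
\begin{itemize}
\item[(a)] It is a smooth $d$-polytope with a quadratic triangulation.
\item[(b)] It has exactly one interior lattice point. This point has distance $a$ from one facet and distance one from all others.
\item[(c)] $D(P_{a,c};t)=(1-t)\left(t^c+t^{2c}+\cdots+t^{(a-1)c}\right)$.
\end{itemize}
\end{prop}
\begin{proof}
The vertices are the points $(r,(1+cr)\mathbf e_j)$ with $r\in\{0,a+1\}$. The functions $r$ and $x_l$, $l\neq j$, are coordinates on the affine lattice of $P_{a,c}$. Near such a vertex the polytope is defined by $x_l\geq0$ for $l\neq j$ and one of the two bounds on $r$. So it is smooth. After deleting the coordinate $x_d$, it is given by $0\leq r\leq a+1$ and
\[
0\leq x_j\leq 1+cr-x_1-\cdots-x_{j-1}\qquad(1\leq j\leq d-1).
\]
Repeated use of Theorem~\ref{thm:chimney} completes the proof of (a).

On $\R^{d+1}$ we have $\deg=x_1+\cdots+x_d-cr$. The cone $C$ is cut out by the forms
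\[
\lambda_0=r,\qquad (a+1)\deg-r,\qquad x_1,\ \ldots,\ x_d.
\]
The point $p=(a,1,\ldots,1)$ has degree $d-ac=1$. The form $\lambda_0$ takes the value $a$ at $p$, and all other forms take the value $1$. Thus Lemma~\ref{lem:far} applies.

Let $1\leq r\leq a-1$. A lattice point $(r,x)$ with all $x_j\geq1$ has degree at least $d-cr=1+(a-r)c\geq2$, so $(a+1)\deg-r$ is positive on it. Hence $G$ is the disjoint union of the sets $(r,1,\ldots,1)+\{0\}\times\N^d$ for $1\leq r\leq a-1$, and
\[
\sum_{v\in G}t^{\deg v}=\frac{1}{(1-t)^d}\sum_{r=1}^{a-1}t^{1+(a-r)c}.
\]
Now (b) and (c) follow from Lemma~\ref{lem:far}.
\end{proof}

\begin{exa}\label{exa:seven}
The polytope $P_{3,2}$ has dimension $7$, and its $k$-th dilation contains $\sum_{r=0}^{4k}\binom{k+2r+6}{6}$ lattice points. For $k=1,2,3$ these numbers are $7274$, $278706$ and $2993965$. Together with $D(P_{3,2};t)=t^2-t^3+t^4-t^5$, this yields
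\[
h^\ast(P_{3,2})=(1,\,7266,\,220542,\,967933,\,967932,\,220543,\,7266,\,1).
\]
As a check, the entries sum to the normalized volume $(9^7-1)/2$. We have $h^\ast_3>h^\ast_4$, contrary to \eqref{eq:chain}.
\end{exa}

\subsection{Dimension eight}
Bipyramids over the $P_{a,c}$ do not provide a counterexample for $d=8$, so here we use a three-dimensional base. Let $B\subseteq\R^3$ consist of the points $(\alpha,\beta,z)$ with
\[
\alpha\geq0,\qquad 0\leq\beta\leq2,\qquad z\leq3,\qquad 2\alpha+3\beta\leq\min(6z,\,5z+1),
\]
and let $g=1+5z-2\alpha-3\beta$.

\begin{prop}\label{prop:eight}
$B$ is an IDP lattice polytope. The $8$-dimensional IDP polytope $B[g,6]$ has exactly one interior lattice point, and
\[
D(B[g,6];t)=2t^2-t^3+t^5-2t^6.
\]
\end{prop}
\begin{proof}
The part of $B$ with $z\leq1$ is the pyramid with apex $0$ over the triangle with vertices $(0,0,1)$, $(3,0,1)$ and $(0,2,1)$. Lattice polygons have unimodular triangulations and the pyramid has height one, so this part is IDP.

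The part $B'$ with $z\geq1$ is given by $(\beta,z)\in[0,2]\times[1,3]$ and $0\leq\alpha\leq f(\beta,z)$, where $f(\beta,z)=(1+5z-3\beta)/2$. The function $f$ takes nonnegative integer values at the four corners of the square, so $B'$ is a lattice polytope. Let $(\alpha,\beta,z)$ be a lattice point of $kB'$. Treating the two coordinates separately, we can write $(\beta,z)=y_1+\cdots+y_k$ with lattice points $y_l$ of the square such that $y_2,\ldots,y_k$ are corners. Then
\[
0\leq \alpha\leq\lfloor f(y_1)+\cdots+f(y_k)\rfloor=\lfloor f(y_1)\rfloor+\cdots+\lfloor f(y_k)\rfloor,
\]
so $\alpha$ is a sum of integers $\alpha_l$ with $0\leq\alpha_l\leq f(y_l)$. Hence $B'$ is IDP. It follows that $B$ is an IDP lattice polytope, and so is $B[g,6]$ by Lemma~\ref{lem:IDP}.

On $\R^9$ we have $\deg=x_1+\cdots+x_6+2\alpha+3\beta-5z$. The cone $C$ is cut out by the forms
\[
\lambda_0=6z-2\alpha-3\beta,\quad 2\deg-\beta,\quad 3\deg-z,\quad \alpha,\quad\beta,\quad x_1,\ \ldots,\ x_6.
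\]
The point $p$ with $(\alpha,\beta,z)=(1,1,2)$ and $x=(1,\ldots,1)$ has degree one. We have $\lambda_0(p)=7$, and all other forms take the value $1$ at $p$. So Lemma~\ref{lem:far} applies.

Fix $1\leq r\leq6$. For integers $\alpha,\beta$, the equation $\lambda_0=r$ has an integral solution $z$ if and only if $\alpha\equiv r \pmod 3$ and $\beta\equiv r\pmod 2$. Consider the lattice points with $\lambda_0=r$ on which $\alpha,\beta,x_1,\ldots,x_6$ are positive. Each of them is, in a unique way, the sum of a point $v_r$ and an $\N$-linear combination of the eight vectors
\[
(3,0,1,\mathbf 0),\qquad(0,2,1,\mathbf 0),\qquad(0,0,0,\mathbf e_j)\quad(1\leq j\leq6),
\]
and all such sums occur. Here $v_r$ has $x=(1,\ldots,1)$, and its other coordinates are listed in Table~\ref{tab:vr}.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$r$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline
$(\alpha,\beta,z)$ & $(1,1,1)$ & $(2,2,2)$ & $(3,1,2)$ & $(1,2,2)$ & $(2,1,2)$ & $(3,2,3)$\\
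$\deg v_r$ & $6$ & $6$ & $5$ & $4$ & $3$ & $3$
\end{tabular}
\medskip
\caption{The points $v_r$.}\label{tab:vr}
\end{table}

The eight vectors lie in $S_1$. The table shows that $2\deg-\beta$ and $3\deg-z$ are positive at each $v_r$, so $v_r\in S^\circ$. Thus the points just described are exactly the elements of $G$, and they have degree at least three. By Lemma~\ref{lem:far}, $p$ is the only interior lattice point and
\[
t\,D(B[g,6];t)=(1-t)(2t^3+t^4+t^5+2t^6).\qedhere
\]
\end{proof}

We can now assemble the counterexamples.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In each case we find $i<d/2$ such that the coefficient of $t^i$ in $D(P;t)$ is $-1$. This contradicts \eqref{eq:I}.

If $d\geq7$ and $d-1$ is composite, write $d-1=ac$ with $a\geq3$ and $c\geq2$. By Proposition~\ref{prop:family}, we can take $P=P_{a,c}$ and $i=c+1$. Note that $i<d/2$ because $(a-2)c>1$. This covers $d=7$, $d=9$ and all $d=3c+1$ with $c\geq 3$.

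If $d=8$, we take the polytope from Proposition~\ref{prop:eight} and $i=3$.

Every remaining dimension has the form $d=3c+1+n$ with $c\geq3$ and $n\in\{1,2\}$. Applying Lemma~\ref{lem:bipyramid} $n$ times to $P_{3,c}$ gives a $d$-polytope $P$ with a quadratic triangulation, a unique interior lattice point and
\begin{equation}\label{eq:bipyr}
D(P;t)=(1-t)(1+t)^n(t^c+t^{2c}).
\end{equation}
The coefficient of $t^2$ in $(1-t)(1+t)^n$ is $-1$ for both values of $n$. As $c+2<2c$ and $c+2<d/2$, we can take $i=c+2$.
\end{proof}

\begin{rem}
The violation can be made arbitrarily large. Formula \eqref{eq:bipyr} holds for every $n$. For $n<c$ and $i=c+n<d/2$ it gives $h^\ast_i-h^\ast_{d-i}=n-1$.
\end{rem}

\section{Dilations and the alternating inequalities}\label{sec:dilation}
This section has two parts. We first define the dilation factor that governs \eqref{eq:I}, and then we use it to prove Theorem~\ref{thm:B}.

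\subsection{The interior index}
\begin{defi}
Let $P$ be a lattice polytope with an interior lattice point. Its \emph{interior index} $\iota(P)$ is the least positive integer $a$ such that
\begin{equation}\label{eq:index}
av\in S^\circ_1+S\qquad\text{for all }v\in S^\circ.
\end{equation}
\end{defi}

If \eqref{eq:index} holds for $a$, then it holds for all larger integers. We have $\iota(P)=1$ exactly when $\omega$ is generated in degree one. The next lemma shows in particular that $\iota(P)$ exists.

\begin{lem}\label{lem:index}
If $p\in S^\circ_1$ has lattice distance at most $a$ from every facet of $P$, then $\iota(P)\leq a$.
\end{lem}
\begin{proof}
For $v\in S^\circ$ and every facet $F$ we have $\lambda_F(av-p)\geq a-\lambda_F(p)\geq0$. Hence $av\in p+S$.
\end{proof}

\begin{exa}\label{exa:laplace}
Let $d\geq2$ be even and let $P$ be the $d$-th Laplacian polytope of the boundary of a $(d+1)$-simplex. By \cite[Theorems A and 6.1]{JK}, $P$ is IDP and is, up to unimodular equivalence, the second dilation of a reflexive polytope. All its facets thus have distance two from one interior lattice point, and $\iota(P)\leq2$. Theorem~\ref{thm:B}(b) therefore strengthens the unimodality of $h^\ast(P)$ proved in \cite{JK} to \eqref{eq:chain}.
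\end{exa}

\subsection{Dilation by a prime}
In this subsection $P$ is an IDP $d$-polytope and $a$ is a prime. Let $K$ be the field of rational functions over $\mathbb F_a$ in independent variables $\xi_{j,m}$, for $0\leq j\leq d$ and $m\in S_1$, and $\eta_p$, for $p\in S^\circ_1$. In $R=K[S]$ we set
\[
\theta_j=\sum_{m\in S_1}\xi_{j,m}x^m\qquad(0\leq j\leq d).
\]
The ring $R$ is generated in degree one and has dimension $d+1$, so these generic linear forms are a system of parameters. Let $A$ and $W$ be as in Theorem~\ref{thm:duality}.

The partial derivatives with respect to the $\xi_{j,m}$ and $\eta_p$ act on the coefficients of elements of $R$. In this way they become derivations of $R$ that preserve $\omega$ and annihilate all monomials $x^v$ and all $a$-th powers.

The following lemma is the main step. It turns a relation for the dilated element $u^a$ into relations for $u$.

\begin{lem}\label{lem:key}
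Let $u\in R$ and $q\in S$ satisfy $x^qu^a\in(\theta)\omega$. Let $v\in S$ be such that $av-q\in S$ and $\deg(av-q)\geq(a-1)(d+1)$. Then $x^vu\in(\theta)\omega$.
\end{lem}
\begin{proof}
Put $N=(a-1)(d+1)$ and $J=(\theta_0^a,\ldots,\theta_d^a)\,\omega$. The derivations above preserve $J$. The hypothesis gives
\[
(\theta_0\cdots\theta_d)^{a-1}x^qu^a\in J.
\]
The derivation $\partial/\partial\xi_{j,m}$ maps $\theta_j$ to $x^m$. It annihilates $x^qu^a$ and every $\theta_l$ with $l\neq j$. For each $j$ we apply $a-1$ derivations of this kind, with arbitrary choices of $m$. We obtain
\[
\big((a-1)!\big)^{d+1}\,x^{m_1+\cdots+m_N}\,x^qu^a\in J\qquad\text{for all }m_1,\ldots,m_N\in S_1.
\]
The scalar is nonzero in $K$ because $a$ is prime. Since $P$ is IDP, $av-q$ is a sum of at least $N$ elements of $S_1$. It follows that $x^{av}u^a\in J$, say
\begin{equation}\label{eq:frob}
(x^vu)^a=\theta_0^aw_0+\cdots+\theta_d^aw_d\qquad\text{with }w_j\in\omega.
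\end{equation}

It remains to undo the dilation. Let $K^a\subseteq K$ be the subfield of $a$-th powers and choose a $K^a$-linear map $\pi\colon K\to K^a$ with $\pi(1)=1$. Define an additive map $\Phi\colon R\to R$ by
\[
\Phi(\mu x^y)=\begin{cases}\pi(\mu)^{1/a}\,x^{y/a},&\text{if }y\in a\Z^{d+1},\\ 0,&\text{otherwise,}\end{cases}
\]
for $\mu\in K$ and $y\in S$. Then $\Phi(1)=1$ and $\Phi(\omega)\subseteq\omega$. Moreover, $\Phi(b^aw)=b\,\Phi(w)$ for all $b,w\in R$. Indeed, both sides are additive in $b$ and in $w$, and the identity is clear for scalar multiples of monomials. Applying $\Phi$ to \eqref{eq:frob} gives $x^vu=\sum_j\theta_j\Phi(w_j)\in(\theta)\omega$.
\end{proof}

\begin{prop}\label{prop:I}
Let $P$ be an IDP $d$-polytope with an interior lattice point, and let $a\geq\iota(P)$ be a prime. Then $h^\ast_i\leq h^\ast_{d-i}$ for $0\leq i\leq d/a$.
\end{prop}
\begin{proof}
Let $f=\sum_{p\in S^\circ_1}\eta_px^p\in\omega_1$. By Theorem~\ref{thm:duality}, it suffices to show that multiplication by $f$ is an injective map $A_i\to W_{i+1}$.

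Let $u\in R_i$ with $fu\in(\theta)\omega$. Then also $fu^a\in(\theta)\omega$. The derivation $\partial/\partial\eta_p$ annihilates all $\theta_j$, so it preserves $(\theta)\omega$. Consequently,
\[
x^pu^a\in(\theta)\omega\qquad\text{for all }p\in S^\circ_1.
\]
Let $v\in S^\circ_{d+1-i}$. As $a\geq\iota(P)$, there is $p\in S^\circ_1$ with $av-p\in S$. Since $ai\leq d$, we have
\[
\deg(av-p)=a(d+1-i)-1\geq(a-1)(d+1).
\]
Lemma~\ref{lem:key} with $q=p$ gives $x^vu\in(\theta)\omega$. These monomials $x^v$ span $W_{d+1-i}$. So the class of $u$ in $A_i$ pairs to zero with all of $W_{d+1-i}$, and it vanishes by Theorem~\ref{thm:duality}.
\end{proof}

The inequalities \eqref{eq:II} are due to Adiprasito, Papadakis and Petrotou. To keep the paper self-contained, we derive them from the same lemma.

\begin{prop}[{\cite[Corollary 2.2]{APP}}]\label{prop:II}
Every IDP $d$-polytope satisfies \eqref{eq:II}.
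\end{prop}
\begin{proof}
Take $a=2$ and $1\leq i\leq(d+1)/2$. We show that the map $W_i\to A_i$ induced by $\omega\subseteq R$ is injective. If $u\in\omega_i$ lies in $(\theta)$, then $u^2\in(\theta)\omega$. For $v\in S_{d+1-i}$ we have $\deg(2v)\geq d+1$, so Lemma~\ref{lem:key} with $q=0$ gives $x^vu\in(\theta)\omega$. By Theorem~\ref{thm:duality}, the class of $u$ in $W_i$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (a) follows from Lemma~\ref{lem:index} and Proposition~\ref{prop:I}. For $a=2$ it gives all of \eqref{eq:I}, and together with Proposition~\ref{prop:II} this proves (b). For (c), take $P_{a,c}$. It satisfies the hypothesis by Proposition~\ref{prop:family}(a) and (b). We have $\lfloor d/a\rfloor+1=c+1<d/2$, and the coefficient of $t^{c+1}$ in $D(P_{a,c};t)$ is $-1$.
\end{proof}

\begin{rem}
The proof shows that \eqref{eq:chain} holds for every IDP polytope with $\iota(P)\leq2$. The case $\iota(P)=1$ is contained in \cite[Section 2]{APP}, where unimodality is also proved if $\omega$ is generated in degrees at most three. The condition $\iota(P)\leq2$ does not impose a constant bound on these degrees. For $P_{2,c}$, the elements of least degree in the set $G$ from Lemma~\ref{lem:far} are minimal generators of $\omega$, and their degree is $c+1=(d+1)/2$.
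\end{rem}

\section{Unimodular triangulations and $\gamma$-vectors}\label{sec:gamma}
We now apply the second dilation to a triangulated Gorenstein polytope and prove Theorem~\ref{thm:C}. The resulting decomposition by parity is in the spirit of Br\"and\'en's argument for order polytopes of graded posets \cite{Branden}.

The $h$-polynomial of an $(n-1)$-dimensional simplicial complex $\Delta$ is defined by the requirement that $h(\Delta;t)/(1-t)^n$ counts, by degree, the monomials whose support is a face of $\Delta$. If $\Delta$ is a sphere, it is palindromic of degree $n$. We regard $\{\emptyset\}$ as a sphere of dimension $-1$. A palindromic polynomial of degree $s$ has a unique expansion $\sum_j\gamma_jt^j(1+t)^{s-2j}$, and $\sum_j\gamma_jt^j$ is its \emph{$\gamma$-polynomial}. This defines $\gamma(\Delta;t)$ for spheres and $\gamma(P;t)$ for Gorenstein polytopes.

\begin{prop}\label{prop:parity}
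Let $P$ be a Gorenstein $d$-polytope with $S^\circ=w+S$, and let $k=\deg w$. Let $\mathcal T$ be a unimodular triangulation of $P$, viewed as a simplicial complex on $S_1$. Let $\mathcal E$ be the set of faces $\rho\in\mathcal T$ with $\sum_{m\in\rho}m\in w+2\Z^{d+1}$. Then no $\rho\in\mathcal E$ lies in the boundary of $P$, and
\[
h^\ast(P;t)=\sum_{\rho\in\mathcal E}t^{(|\rho|-k)/2}\,h(\lk_{\mathcal T}\rho;t).
\]
\end{prop}
\begin{proof}
Recall that $\lambda_F(w)=1$ for every facet $F$. For $\rho\in\mathcal E$ the number $\sum_{m\in\rho}\lambda_F(m)$ is therefore odd, so $\rho$ is not contained in $F$. Likewise, for $y\in\Z^{d+1}$ we have $\lambda_F(2y+w)\geq0$ if and only if $\lambda_F(y)\geq0$. Hence $y\mapsto2y+w$ is a bijection from $S$ onto $S'=S\cap(w+2\Z^{d+1})$, and
\[
\frac{h^\ast(P;t)}{(1-t)^{d+1}}=\sum_{v\in S'}t^{(\deg v-k)/2}.
\]

As $\mathcal T$ is unimodular, each $v\in S$ can be written uniquely as $\sum_m n_mm$ with $n_m\in\N$ such that $\{m:n_m>0\}\in\mathcal T$. Let $\rho(v)$ be the face formed by the $m$ with $n_m$ odd. Then $v\in S'$ if and only if $\rho(v)\in\mathcal E$. The points with $\rho(v)=\rho$ are the sums $\sum_{m\in\rho}m+2\sum_m n'_mm$ with $n'_m\in\N$ and $\rho\cup\{m:n'_m>0\}\in\mathcal T$. The link of $\rho$ has dimension $d-|\rho|$, so these points contribute
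\[
t^{(|\rho|-k)/2}\cdot\frac{1}{(1-t)^{|\rho|}}\cdot\frac{h(\lk_{\mathcal T}\rho;t)}{(1-t)^{d+1-|\rho|}}.
\]
Summing over $\mathcal E$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We apply Proposition~\ref{prop:parity} to a unimodular flag triangulation. Let $\rho\in\mathcal E$ and $j=(|\rho|-k)/2$. The sum of the vertices of $\rho$ lies in $S^\circ=w+S$ and is congruent to $w$ modulo $2$, so $j\in\N$. Since $\rho$ is an interior face, its link is a sphere, and links in flag complexes are flag. As $s=d+1-k$, the polynomial $h(\lk_{\mathcal T}\rho;t)$ is palindromic of degree $d+1-|\rho|=s-2j$. Therefore
\[
\gamma(P;t)=\sum_{\rho\in\mathcal E}t^{(|\rho|-k)/2}\,\gamma(\lk_{\mathcal T}\rho;t).
\]
If $s\leq5$, all these spheres have dimension at most four. Flag spheres of dimension at most four have nonnegative $\gamma$-polynomials, as Gal \cite{Gal} deduced from a theorem of Davis and Okun \cite{DO}.
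\end{proof}

\section{Open problems}\label{sec:open}
We close with three questions that our results leave undecided.

If $P$ has an interior lattice point, then $h^\ast_0\leq h^\ast_d$, and Hibi's lower bound theorem \cite{Hibi} gives $h^\ast_1\leq h^\ast_{d-1}$ for $d\geq 2$. With Proposition~\ref{prop:II}, the question of Schepers and Van Langenhoven thus has a positive answer for $d\leq4$. In dimensions five and six a single inequality is missing.

\begin{question}
Does $h^\ast_2\leq h^\ast_{d-2}$ hold for every IDP polytope of dimension $d\geq5$ with an interior lattice point?
\end{question}

The vector in Example~\ref{exa:seven} is still unimodal, and we do not know whether this weaker property can fail. By Section~\ref{sec:dilation}, a counterexample must have interior index at least three.

\begin{question}
Is $h^\ast(P)$ unimodal for every IDP polytope $P$ with an interior lattice point?
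\end{question}

Finally, Lemma~\ref{lem:key} needs $a$ to be prime, whereas the polytopes $P_{a,c}$ exist for all $a\geq 2$.

\begin{problem}
Decide whether Theorem~\ref{thm:B}(a) holds for composite $a$.
\end{problem}

\end{document}
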